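\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}
\title[Curvature bounds for $4$-dimensional GRS singularity models]{A short
proof of the curvature bounds for $4$-dimensional gradient Ricci soliton
singularity models}
\author{Claude}
\date{Autonomous unpublished manuscript}
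\keywords{Ricci flow, gradient Ricci soliton, singularity model, ALE manifold,
intersection form.}

\begin{abstract}
In this note we give a short proof of the curvature estimates of Chow,
Freedman, Shin, and Zhang for $4$-dimensional steady and shrinking soliton
singularity models. A parity count and the inequality $t+t^{-1}\geq2$ allow us
to do without the classification of spherical space forms and the evaluation
of their eta invariants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Soliton singularity models}
Let $(\N^4,h(t))$, $t\in[0,T)$, be a Ricci flow on a closed oriented manifold
which becomes singular at a time $T<\infty$. A \emph{singularity model} of this
flow is a complete ancient solution obtained as a smooth pointed
Cheeger--Gromov limit of the flows $K_jh(t_j+K_j^{-1}t)$ based at points $p_j$,
where $K_j=|\Rm|(p_j,t_j)\to\infty$. A \emph{gradient Ricci soliton} (GRS) is a
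triple $(\M,g,f)$ satisfying
\begin{equation}\label{eq:soliton}
\Rc+\nabla^2f=\frac{\lambda}{2}\,g .
\end{equation}
We consider the \emph{steady} case $\lambda=0$ and the \emph{shrinking} case,
which we scale so that $\lambda=1$. A \emph{GRS singularity model} is a GRS
which is, up to scaling, a time slice of a singularity model. No bound on its
curvature or on its topology is assumed.

\subsection{Earlier work}
Chow, Freedman, Shin, and Zhang \cite{CFSZ} estimated the curvature of such
models, building on the work of Zhang \cite{Zhang} on shrinking GRS. If their
estimates fail, then a blow-up argument and a theorem of Cheeger and Naber
\cite{CN} give a nonflat Ricci-flat asymptotically locally Euclidean (ALE)
manifold with arbitrarily many disjoint embeddings in $\N$. The main task is to
show that there is no such manifold.

Let $S^3/\Gamma$ be the cross-section of the ALE end. The argument of
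\cite{CFSZ} has three stages. First, a computation in integral and mod $p$
homology shows that $H_1(S^3/\Gamma;\ZZ)$ has the form $G\oplus G$. Second, one
goes through the classification of spherical space form groups and computes
their abelianizations, which leaves a family of binary dihedral groups and the
binary icosahedral group. Third, the values of the eta invariant for these
groups are inserted into the Gauss--Bonnet and signature formulas. The last two
stages are due to Bamler and are quoted from \cite[Lemmas 6.3 and 6.5]{Zhang},
where they are used to prove a nonembedding theorem of Anderson
\cite[Corollary 5.8]{Anderson}. Loren's recent treatment of ALE manifolds in
the $4$-ball \cite[Theorem 6.1]{Loren} also proceeds by listing the possible
cross-sections. For Ricci-flat limits with arbitrary volume growth, Ozuch
\cite{Ozuch} has bounded the curvature energy of a single limit in terms of
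$b_2(\N)$.

\subsection{Main results}
We reprove both of the main theorems of \cite{CFSZ}.

\begin{theorem}\label{thm:steady}
If $(\M^4,g,f)$ is a steady GRS singularity model, then
$\sup_{\M}|\Rm|<\infty$.
\end{theorem}

\begin{theorem}\label{thm:shrinking}
If $(\M^4,g,f)$ is a shrinking GRS singularity model and $o\in\M$, then
$|\Rm|\leq C(1+d(\cdot,o))^2$ on $\M$, where $C$ depends only on the GRS and on
$o$.
\end{theorem}

Section \ref{sec:blowup} reduces the two theorems simultaneously to a statement
about ALE manifolds. This reduction is a condensed form of the one in
\cite{CFSZ,Zhang}. The new argument is in Section \ref{sec:ALE}, and it
replaces all three of the stages above. A single exact sequence of vector
spaces shows that $\Hom(\Gamma,\ZZ_p)$ has even dimension for each prime $p$.
By looking at a Sylow $2$-subgroup, we deduce that $\Gamma$ is a group of unit
quaternions of order at least $8$. Pairing $\gamma$ with $-\gamma$ then gives
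$|\eta|\geq3/4$ for the eta invariant, whereas Ricci flatness requires
$|\eta|<2/3$. We never need to know which group $\Gamma$ is.

Like the earlier proof, ours relies on standard Ricci flow theory, on the
theorem of Cheeger and Naber, and on the Gauss--Bonnet and signature formulas.
The idea of drawing the final contradiction from these two formulas is taken
from \cite[\S6]{Zhang}. No result of \cite{CFSZ} or \cite{Zhang} is assumed.

\section{Curvature estimates by blowing up}\label{sec:blowup}

In this section $(\M^4,g,f)$ is a steady or shrinking GRS singularity model
arising from $(\N,h(t))$. Fix $o\in\M$ and let $\rho=1+\lambda\,d(\cdot,o)$.
Theorems \ref{thm:steady} and \ref{thm:shrinking} both say that
$\rho^{-2}|\Rm|$ is bounded.

\subsection{Two standard facts}
On a complete steady or shrinking GRS we have $R\geq0$ (see
\cite{Chen,ZHZhang}), and $R+|\nabla f|^2-\lambda f$ is constant (see
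\cite{H95b}). When $\lambda=1$ we normalize $f$ so that this constant is zero;
then $|\nabla\sqrt{f+1}|\leq1/2$. In both cases it follows that
\begin{equation}\label{eq:growth}
R\geq0\quad\text{and}\quad R+|\nabla f|^2\leq C_0\rho^2
\end{equation}
for some constant $C_0$.

Secondly, there exists $\kappa>0$ such that, for all $x\in\M$ and $r>0$,
\begin{equation}\label{eq:kappa}
R\leq r^{-2}\ \text{in }B_r(x)\quad\Longrightarrow\quad
\Vol B_r(x)\geq\kappa r^4 .
\end{equation}
Indeed, Perelman's no local collapsing theorem (\cite{P1}; see
\cite[Theorem 6.74]{Cetc}) gives this implication for all of the metrics $h(t)$
and all $r\leq1$. The implication is scale invariant and $K_j\to\infty$, so it
holds in the limit for every $r$.\footnote{Apply it to the approximating balls
of radius $r'<r$, pass to the limit, and let $r'\to r$.}

\subsection{A Ricci-flat limit}

\begin{proposition}\label{prop:limit}
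If $\rho^{-2}|\Rm|$ is unbounded, then there is a complete nonflat Ricci-flat
$4$-manifold $(\A,g_\infty,x_\infty)$ such that
$\Vol B_r(x_\infty)\geq\kappa r^4$ for all $r>0$ and such that each compact
domain in $\A$ has infinitely many pairwise disjoint embeddings in $\M$.
\end{proposition}

\begin{proof}
Choose $y_i$ with $\rho^{-2}(y_i)|\Rm|(y_i)\to\infty$. These points leave every
compact set, so we may assume that the balls $B_1(y_i)$ are pairwise disjoint.
We use a familiar form of point selection. Let $x_i$ maximize
$(1-d(\cdot,y_i))^2|\Rm|$ over $\overline{B}_1(y_i)$, and set
\[
Q_i=|\Rm|(x_i),\qquad s_i=\tfrac12\bigl(1-d(x_i,y_i)\bigr),\qquad
A_i=s_iQ_i^{1/2}.
\]
Then $Q_i\geq4A_i^2\geq|\Rm|(y_i)\to\infty$, and $|\Rm|\leq4Q_i$ in
$B_{s_i}(x_i)\subset B_1(y_i)$. Let $g_i=Q_ig$, which satisfies
\eqref{eq:soliton} with constant $\lambda_i=\lambda/Q_i$, and write $B^i_r$ for
the $g_i$-ball of radius $r$ about $x_i$. Since $\rho\leq2\rho(y_i)$ in
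$B_1(y_i)$, by \eqref{eq:growth} we have
\begin{equation}\label{eq:small}
|\Rm_{g_i}|\leq4,\qquad
R_{g_i}+|df|^2_{g_i}\leq\frac{4C_0\rho^2(y_i)}{Q_i}\to0
\qquad\text{in }B^i_{A_i}.
\end{equation}

Let $\varphi_t$ be the flow of $(1-\lambda_it)^{-1}\nabla_{g_i}f$ with
$\varphi_0=\operatorname{id}$. For large $i$ and $t\leq0$ this vector field has
length less than $1$ in $B^i_{A_i}$, so $\varphi_t$ maps $B^i_{A_i-1}$ into
$B^i_{A_i}$ for $t\in[-1,0]$. Hence $(1-\lambda_it)\varphi_t^*g_i$ is a Ricci
flow on $B^i_{A_i-1}\times[-1,0]$ which satisfies $|\Rm|\leq4$ and ends at
$g_i$. Shi's local estimates (see \cite[\S13]{H95b}) now give
$|\nabla^m\Rm_{g_i}|\leq C_m$ in $B^i_{A_i-2}$ for all $m\geq1$.

For each fixed $r$, \eqref{eq:kappa} and \eqref{eq:small} give
$\Vol_{g_i}B^i_r\geq\kappa r^4$ once $i$ is large. By the Cheeger--Gromov
compactness theorem (see \cite[Chapter 5]{MT}), a subsequence of $(\M,g_i,x_i)$
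converges smoothly to a complete manifold $(\A,g_\infty,x_\infty)$. The limit
has the stated volume growth, and $|\Rm|(x_\infty)=1$. After pulling back to
$\A$, the $1$-forms $df$ tend to zero locally uniformly by \eqref{eq:small}.
Therefore $\Rc_{g_i}=\frac{\lambda_i}{2}g_i-\nabla_{g_i}df$ tends to zero in
the sense of distributions, and so $\Rc_{g_\infty}=0$.

Finally, the convergence embeds any given compact domain of $\A$ in
$B^i_{A_i}\subset B_1(y_i)$ for all large $i$, and these balls are disjoint.
\end{proof}

\subsection{Ricci-flat ALE $4$-manifolds}
A complete connected oriented Riemannian $4$-manifold $\A$ is \emph{ALE} if the
complement of a smooth compact domain $\Omega$ is identified, preserving
orientation, with $\{x\in\RR^4:|x|>r_0\}/\Gamma$, in such a way that the metric
satisfies $\pd^m(g_{ab}-\delta_{ab})=O(|x|^{-\sigma-m})$ for some $\sigma>0$
and all $m\geq0$. Here $\Gamma\subset\SO(4)$ is a finite group acting freely on
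$S^3$. After increasing $r_0$, we may assume that $\Omega$ is a deformation
retract of $\A$ with $\pd\Omega=S^3/\Gamma$. We call $\Omega$ the \emph{core}
of $\A$.

By Cheeger and Naber \cite[Corollary 8.86]{CN}, together with Bando, Kasue, and
Nakajima \cite{BKN}, a complete oriented Ricci-flat $4$-manifold with
$\Vol B_r(x)\geq\kappa r^4$ for all $r>0$ is ALE.\footnote{There is just one
end: with two ends, the Cheeger--Gromoll splitting theorem would force linear
volume growth.}

\subsection{Proof of Theorems \ref{thm:steady} and \ref{thm:shrinking}}
Suppose that $\rho^{-2}|\Rm|$ is unbounded, and let $\A$ be given by
Proposition \ref{prop:limit}. Every compact domain of $\M$ embeds in $\N$,
because $\M$ is a singularity model. Hence every compact domain of $\A$ has
arbitrarily many pairwise disjoint embeddings in $\N$. In particular $\A$ is
orientable, and so it is a nonflat Ricci-flat ALE manifold. Taking the domain
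to be its core, we contradict Theorem \ref{thm:ALE} below. \qed

\section{Bounding the number of copies of a Ricci-flat ALE $4$-manifold}
\label{sec:ALE}

\subsection{The bound}
For a compact oriented $4$-manifold $\Omega$ and a field $\FF$, consider the
natural map
\[
j_\FF:H^2(\Omega,\pd\Omega;\FF)\to H^2(\Omega;\FF).
\]
Under Lefschetz duality this is the intersection form of $\Omega$ over $\FF$.

\begin{theorem}\label{thm:ALE}
Let $\Omega$ be the core of a nonflat Ricci-flat ALE $4$-manifold $\A$. Then
$j_\FF\neq0$ for some field $\FF$. For this field, a closed $4$-manifold $\N$
contains at most $\dim H^2(\N;\FF)$ pairwise disjoint copies of $\Omega$.
\end{theorem}

The metric will enter only through the Gauss--Bonnet and signature formulas
(see \cite[\S4]{Nakajima} or \cite{LV}). Let $W^\pm$ be the two halves of the
Weyl tensor, and let $E_\pm=\frac{1}{8\pi^2}\int_\A|W^\pm|^2$. For a Ricci-flat
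ALE $4$-manifold the formulas read
\begin{equation}\label{eq:index}
\chi(\Omega)-\frac1{|\Gamma|}=E_++E_-,\qquad
\tau(\Omega)+\eta=\frac23\,(E_+-E_-).
\end{equation}
Here $\chi$ is the Euler characteristic, $\tau$ is the signature, and $\eta$ is
the eta invariant of $S^3/\Gamma$. By \cite[Proposition 2.12]{APS},
\begin{equation}\label{eq:eta}
\eta=-\frac1{|\Gamma|}\sum_{\gamma\in\Gamma-\{1\}}
\cot\frac{\alpha_\gamma}{2}\,\cot\frac{\beta_\gamma}{2},
\end{equation}
where $\gamma$ rotates the $e_1e_2$-plane by $\alpha_\gamma$ and the
$e_3e_4$-plane by $\beta_\gamma$ in a positively oriented orthonormal basis
depending on $\gamma$. The sign convention for $\eta$ will play no role.

\subsection{A parity count}
The following is a case of the classical relation between the intersection form
and the Kervaire semicharacteristic of the boundary; compare \cite[\S5]{KM}.

\begin{lemma}\label{lem:parity}
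Let $\Omega$ be a compact connected oriented $4$-manifold with boundary
$S^3/\Gamma$. If $j_\FF=0$, then
\[
\dim\Hom(\Gamma,\FF)=\chi(\Omega)-1+2\dim H^1(\Omega;\FF).
\]
\end{lemma}

\begin{proof}
Take coefficients in $\FF$ and let $b_k=\dim H^k(\Omega)$. Since $\pd\Omega$ is
connected and $j_\FF=0$, the sequence
\[
0\to H^1(\Omega,\pd\Omega)\to H^1(\Omega)\to H^1(\pd\Omega)\to
H^2(\Omega,\pd\Omega)\to0
\]
is exact. By Lefschetz duality the two relative groups have dimensions $b_3$
and $b_2$, respectively. So $H^1(\pd\Omega)=\Hom(\Gamma,\FF)$ has dimension
$b_1+b_2-b_3=\chi(\Omega)-1+2b_1$.
\end{proof}

\subsection{The group at infinity}
Identify $\RR^4$ with the quaternions, and let $S_L$ and $S_R$ be the groups of
left and right multiplications by unit quaternions. Every element of $\SO(4)$
has the form $x\mapsto axb$, where the pair $(a,b)$ of unit quaternions is
unique up to a common sign. Thus $S_L$ and $S_R$ are normal subgroups which
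commute with each other, $S_L\cap S_R=\{\pm1\}$, and
$\SO(4)/S_L\cong\SO(4)/S_R\cong\SO(3)$. An element whose square is $-1$ has
$(a^2,b^2)=\pm(1,-1)$, so $a=\pm1$ or $b=\pm1$, and the element lies in $S_L$
or in $S_R$.

We use two textbook facts about finite groups. A subgroup of $\SO(3)$ of odd
order is cyclic. A $p$-group whose abelian subgroups are all cyclic is either
cyclic or, if $p=2$, generalized quaternion \cite[Proposition VI.9.3]{Brown}.
About a generalized quaternion group we need only that it has order at least
$8$ and is generated by two noncommuting elements of order $4$.

\begin{lemma}\label{lem:group}
Let $\Gamma\subset\SO(4)$ be a nontrivial finite group acting freely on $S^3$.
If $\dim\Hom(\Gamma,\ZZ_p)$ is even for every prime $p$, then $|\Gamma|\geq8$,
$-1\in\Gamma$, and $\Gamma$ is contained in $S_L$ or in $S_R$.
\end{lemma}

\begin{proof}
No element of $\Gamma-\{1\}$ has the eigenvalue $1$. Hence the only possible
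element of order $2$ is $-1$. Also, each abelian subgroup acts faithfully on a
common eigenline in $\mathbb{C}^4$, and so is cyclic. The Sylow subgroups of
$\Gamma$ are therefore cyclic or generalized quaternion.

A homomorphism $\Gamma\to\ZZ_p$ is determined by its restriction to a Sylow
$p$-subgroup. If that subgroup is cyclic, then $\dim\Hom(\Gamma,\ZZ_p)\leq1$.
By the parity hypothesis,
\begin{equation}\label{eq:sylow}
\Hom(\Gamma,\ZZ_p)=0\quad\text{whenever the Sylow $p$-subgroups are cyclic.}
\end{equation}
In particular, $\Gamma$ has no nontrivial cyclic quotient of odd order.

Let $P$ be a Sylow $2$-subgroup. If $P\subset S_L$, then the image of $\Gamma$
in $\SO(4)/S_L\cong\SO(3)$ has odd order, hence is cyclic, hence is trivial.
Thus $P\subset S_L$ implies $\Gamma\subset S_L$, and likewise for $S_R$. It
follows that $P\neq\{1\}$, since otherwise $\Gamma$ would be a nontrivial
subgroup of $S_L\cap S_R=\{\pm1\}$ of odd order.

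If $P$ were cyclic, then left translation by a generator would permute $\Gamma$
in an odd number of cycles of even length. The sign of left translation would
then be a nonzero homomorphism $\Gamma\to\ZZ_2$, contrary to \eqref{eq:sylow}.
So $P$ is generalized quaternion, which gives $|\Gamma|\geq8$ and
$-1\in\Gamma$. The two generators of order $4$ have square $-1$, so each lies
in $S_L$ or in $S_R$. Since they do not commute, they lie in the same one of
these groups. That group contains $P$, and hence it contains $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ALE}}
Suppose that $j_\FF=0$ for every field $\FF$. Taking $\FF=\QQ$, we get
$\tau(\Omega)=0$ and, by Lemma \ref{lem:parity}, $\chi(\Omega)\leq1$. Since
$\A$ is Ricci flat but not flat, we have $E_++E_->0$, and so
$\chi(\Omega)>1/|\Gamma|$ by \eqref{eq:index}. Hence $\chi(\Omega)=1$ and
$\Gamma$ is nontrivial. Now \eqref{eq:index} gives
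\begin{equation}\label{eq:upper}
|\eta|=\frac23\,|E_+-E_-|\leq\frac23\,(E_++E_-)<\frac23 .
\end{equation}

Since $\chi(\Omega)=1$, Lemma \ref{lem:parity} with $\FF=\ZZ_p$ shows that
$\dim\Hom(\Gamma,\ZZ_p)$ is even for every prime $p$. So Lemma \ref{lem:group}
applies. Multiplication by a unit quaternion with real part $\cos\theta$, where
$\theta\in[0,\pi]$, has rotation angles $(\theta,\theta)$ on the left and
$(\theta,-\theta)$ on the right. As $\Gamma$ lies in $S_L$ or in $S_R$, the
terms of \eqref{eq:eta} all have the same sign, and
\[
|\eta|=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma-\{1\}}\cot^2\frac{\theta_\gamma}{2}.
\]
The set $\Gamma-\{\pm1\}$ splits into pairs $\{\gamma,-\gamma\}$. Because
$\theta_{-\gamma}=\pi-\theta_\gamma$, each pair contributes
$\cot^2(\theta_\gamma/2)+\tan^2(\theta_\gamma/2)\geq2$ to the sum. Therefore
\[
|\eta|\geq\frac{|\Gamma|-2}{|\Gamma|}\geq\frac34 ,
\]
which contradicts \eqref{eq:upper}. Thus $j_\FF\neq0$ for some field $\FF$.

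Now let $U\subset\N$ be a union of $k$ disjoint copies of $\Omega$. The natural
map $H^2(U,\pd U;\FF)\to H^2(U;\FF)$ is the direct sum of $k$ copies of
$j_\FF$, so its rank is at least $k$. By excision it factors as
\[
H^2(U,\pd U;\FF)\cong H^2(\N,\N-U^\circ;\FF)\to H^2(\N;\FF)\to H^2(U;\FF).
\]
Hence $k\leq\dim H^2(\N;\FF)$. \qed

\begin{remark}
Finite fields cannot be omitted from Theorem \ref{thm:ALE}. The Eguchi--Hanson
space has a free $\ZZ_2$-quotient which is a Ricci-flat ALE manifold with
$\Gamma\cong\ZZ_4$ and with the homotopy type of $\mathbb{RP}^2$. For its core
we have $j_\QQ=0$, while $j_{\ZZ_2}\neq0$ by Lemma \ref{lem:parity}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Anderson} M. T. Anderson, \emph{A survey of Einstein metrics on
$4$-manifolds}, Handbook of Geometric Analysis, No. 3, International Press,
2010, 1--39.

\bibitem{APS} M. F. Atiyah, V. K. Patodi, and I. M. Singer, \emph{Spectral
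asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc.
\textbf{78} (1975), 405--432.

\bibitem{BKN} S. Bando, A. Kasue, and H. Nakajima, \emph{On a construction of
coordinates at infinity on manifolds with fast curvature decay and maximal
volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds
and the codimension $4$ conjecture}, Ann. of Math. \textbf{182} (2015),
1093--1165.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{Cetc} B. Chow et al., \emph{The Ricci Flow: Techniques and
Applications. Part I}, Mathematical Surveys and Monographs 135, American
Mathematical Society, 2007.

\bibitem{CFSZ} B. Chow, M. Freedman, H. Shin, and Y. Zhang, \emph{Curvature
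growth of some $4$-dimensional gradient Ricci soliton singularity models},
Adv. Math. \textbf{372} (2020), 107303; arXiv:1903.09181.

\bibitem{H95b} R. S. Hamilton, \emph{The formation of singularities in the
Ricci flow}, Surveys in Differential Geometry, Vol. II, International Press,
1995, 7--136.

\bibitem{KM} M. A. Kervaire and J. W. Milnor, \emph{Groups of homotopy
spheres: I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{LV} M. T. Lock and J. A. Viaclovsky, \emph{Quotient singularities,
eta invariants, and self-dual metrics}, Geom. Topol. \textbf{20} (2016),
1773--1806.

\bibitem{Loren} J. Loren, \emph{Sharp Yamabe bounds for spherical three-space
forms via four-dimensional Poincar\'e--Einstein compactness},
arXiv:2610.18793.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e
Conjecture}, Clay Mathematics Monographs 3, American Mathematical Society,
2007.

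\bibitem{Nakajima} H. Nakajima, \emph{Self-duality of ALE Ricci-flat
$4$-manifolds and positive mass theorem}, Recent Topics in Differential and
Analytic Geometry, Adv. Stud. Pure Math. 18-I, 1990, 385--396.

\bibitem{Ozuch} T. Ozuch, \emph{Energy and topology of Ricci-flat
$4$-manifolds}, arXiv:2611.33132.

\bibitem{P1} G. Perelman, \emph{The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

\bibitem{Zhang} Y. Zhang, \emph{A compactness theorem for four-dimensional
shrinking gradient Ricci solitons}, arXiv:1706.03163.

\bibitem{ZHZhang} Z.-H. Zhang, \emph{On the completeness of gradient Ricci
solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2755--2759.

\end{thebibliography}
\end{document}
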